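\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{d}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\UBQ}{\textup{(UBQ)}}

\title[Bisecting quasi-geodesics and slim triangles]{Uniformly bisecting quasi-geodesics \\ and slim triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

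\begin{abstract}
Let $X$ be an infinite, connected, locally finite, quasi-transitive graph which is cut into exactly two wide pieces by a fixed neighbourhood of each of its bi-infinite quasi-geodesics. MacManus proved that $X$ is quasi-isometric to the Euclidean or the hyperbolic plane, answering a question of Churkin. We give a short proof.

If $X$ has at least cubic growth, then every vertex far from a union of four geodesics lies in a wide piece of the complement. A fat triangle laid along a geodesic line would therefore leave three wide pieces, so $X$ is hyperbolic. The proof uses neither a coarse Jordan curve theorem nor the convergence group theorem.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group which resembles a plane on the large scale tends to be a virtual surface group. The model result concerns groups quasi-isometric to complete Riemannian planes, and combines work of Mess \cite{Mess} with the convergence group theorem of Tukia \cite{Tukia}, Gabai \cite{Gabai}, and Casson--Jungreis \cite{CJ}. Bowditch \cite{Bowditch} found a second proof and several extensions, and Papasoglu \cite{Papasoglu} recognised virtual surface groups among finitely presented groups by the way quasi-lines separate them. For recent rigidity theorems of the same kind, see \cite{MacAcc,MMS}.

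This paper concerns a separation property which makes sense without a finite presentation, and even without a Cayley graph. We take the terminology from \cite{Mac}.

\begin{definition}
A subset of a geodesic space $X$, equipped with the ambient metric, is \emph{narrow} if it is quasi-isometric to a subset of $\R$, and \emph{wide} otherwise. We say that $X$ has \emph{uniformly bisecting quasi-geodesics}, or \UBQ{}, if there is a \emph{separation constant} $\sigma>0$ such that, for every connected bi-infinite quasi-geodesic $\rho$, exactly two components of $X\setminus N_\sigma(\rho)$ are wide.
\end{definition}

Churkin asked whether, among Cayley graphs, this property singles out the two planes \cite[Problem~14.98]{Kourovka}. MacManus \cite{Mac} showed that it does, in the following generality.

\begin{theoremA}[MacManus]
An infinite, connected, locally finite, quasi-transitive graph satisfying \UBQ{} is quasi-isometric to the Euclidean plane $\R^2$ or to the hyperbolic plane $\HH^2$.
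\end{theoremA}

Our purpose is to give a short proof of Theorem~A. The argument in \cite{Mac} assumes that $X$ is not hyperbolic, constructs loops which enclose large bounded regions, and feeds these regions into an isoperimetric inequality to obtain quadratic growth. Constructing the loops is the hard part. It requires witnesses, tripod configurations, the quasi-circles of Hume--Mackay \cite{HM}, and truncated quasi-circles. We apply the isoperimetric inequality first, and use it to show that regions are \emph{wide}. Then nothing has to be enclosed, and an arbitrary fat triangle serves as the loop.

\subsection*{Outline}

In \S\ref{sec:prelims} we recall that $X$ is either quasi-isometric to $\R$ or $\R^2$, or satisfies a three-dimensional isoperimetric inequality. Only the last case needs attention. There a geodesic is too small to obstruct the growth of a set, and in \S\ref{sec:escape} a short induction turns this remark into the \emph{escape lemma}. In \S\ref{sec:triangles} we apply the lemma to the union of a line and a triangle, and find that $X$ is hyperbolic. These two sections replace \cite[\S\S3--7]{Mac} and the non-hyperbolic case of \cite[\S8]{Mac}.

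In \S\ref{sec:circle} we show that the boundary of $X$ is a circle of bounded turning. This allows us to finish in \S\ref{sec:final} with the classical characterisation of quasi-circles, where \cite{Mac} uses the convergence group theorem and the structure of $\operatorname{Aut}(X)$ as in \cite{MacNote}.

\subsection*{Attribution}

No result of \cite{Mac} is assumed, but several of its ideas reappear. These are testing \UBQ{} on quasi-geodesics which are not simple, obtaining a line as a limit of loops and rerouting it along one of them, and identifying the boundary by one-endedness and cut pairs. Pairing isoperimetry with polynomial growth in such problems goes back to Mess. The induction in \S\ref{sec:escape} is the familiar derivation of a volume bound from an isoperimetric inequality, carried out with an error term. Passing from quasi-circles at infinity to hyperbolic planes is also well known; compare Bonk--Kleiner \cite{BK}.

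\section{Preliminaries}\label{sec:prelims}

Throughout, $X$ is an infinite, connected, locally finite, quasi-transitive graph with edges of unit length. In particular, $X$ has bounded degree. We write $N_r(\cdot)$ for closed neighbourhoods, $B(y,n)$ for the set of vertices within distance $n$ of $y$, and $\partial A$ for the set of vertices at distance exactly $1$ from a vertex set $A$.

As in \cite{Mac}, a path is an edge path traversed at unit speed, and it may revisit vertices. A path $\rho$ is a \emph{$(\lambda,c)$-quasi-geodesic} if $\dist(\rho(s),\rho(t))\geq |s-t|/\lambda-c$ for all $s,t$. Geodesics may be finite or infinite, and a bi-infinite geodesic is called a \emph{line}. If $Z$ is a subgraph, then two vertices lie in the same component of $X\setminus N_\sigma(Z)$ exactly when they are joined by a path with no vertex in $N_\sigma(Z)$. We may therefore work with vertices when studying these components.

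We will use four elementary facts.
\begin{enumerate}
\item[(F1)] Every vertex is within a uniformly bounded distance of a line. Indeed, translate the midpoints of longer and longer geodesics into a finite set and take a limit. This gives one line, and its translates give the rest.
\item[(F2)] Replacing a finite subpath of a line $L$ by any finite path with the same endpoints gives a quasi-geodesic. In particular, if $F$ is a finite connected subgraph meeting $L$, then $L\cup F$ is the image of a bi-infinite quasi-geodesic.
\item[(F3)] A wide set contains points arbitrarily far from any given bi-infinite quasi-geodesic $\rho$, since each $N_r(\rho)$ is quasi-isometric to $\R$.
\item[(F4)] A narrow set contains only $O(n)$ vertices of $B(y,n)$, for each fixed $y$. Indeed, a quasi-isometric embedding into $\R$ sends these vertices into an interval of length $O(n)$, and boundedly many of them into each unit interval.
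\end{enumerate}

The next proposition is a standard combination of known theorems, and does not involve \UBQ{}.

\begin{proposition}\label{prop:dichotomy}
Either $X$ is quasi-isometric to $\R$ or $\R^2$, or there is $\eps\in(0,1]$ such that
\begin{equation}\label{eq:iso}
|\partial A|\geq 8\eps\,|A|^{2/3}\qquad\text{for every finite set of vertices } A .
\end{equation}
\end{proposition}

\begin{proof}
Let $Y$ be an orbit of vertices, and choose $k$ such that every vertex is within $k$ of $Y$. Joining distinct points of $Y$ at distance at most $2k+1$ makes $Y$ a connected, locally finite, vertex-transitive graph quasi-isometric to $X$. Let $\beta(n)$ be the size of an $n$-ball in $Y$.

Suppose that $\liminf\beta(n)/n^3=0$. By the theorems of Gromov \cite{Gromov} and Trofimov \cite{Trofimov}, in the form \cite[Thm.~5.11]{Woess}, a polynomial bound on $\beta(n)$ for infinitely many $n$ implies that $Y$ is quasi-isometric to a finitely generated nilpotent group. By the Bass--Guivarc'h formula \cite{Bass,Guivarch}, such a group has growth comparable to $n^d$ for an integer $d$, and is virtually $\Z^d$ if $d\leq2$. Here $1\leq d<3$, so $X$ is quasi-isometric to $\R$ or $\R^2$.

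Otherwise $\beta(n)\geq cn^3$ for some $c>0$ and all $n$. The Coulhon--Saloff-Coste inequality \cite{CSC}, \cite[Thm.~2.1]{SC} states that non-empty finite sets $A'\subset Y$ satisfy
\[
|\partial A'|\geq\frac{|A'|}{4\phi(2|A'|)},\qquad\text{where }\phi(t)=\min\{n:\beta(n)>t\}.
\]
As $\phi(t)\leq (t/c)^{1/3}+1$, an inequality of the form \eqref{eq:iso} holds in $Y$. To transfer it to $X$, apply it to $A'=Y\cap N_k(A)$. This set has size at least a fixed multiple of $|A|$, and its boundary in $Y$ lies within $3k+1$ of $\partial A$.
\end{proof}

\begin{convention}\label{conv}
In \S\S\ref{sec:escape}--\ref{sec:circle}, we assume that $X$ satisfies both \eqref{eq:iso} and \UBQ{}, with separation constant $\sigma$.
\end{convention}

\section{Escape routes}\label{sec:escape}

This section shows that a few geodesics cannot trap a vertex which is far from all of them. It is essential that the meaning of `far' depends only on the number of geodesics, and not on their lengths or positions.

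\begin{lemma}[The escape lemma]\label{lem:escape}
For every $k\geq1$ there is $r>\sigma$ with the following property. If $Z$ is a union of at most $k$ geodesics, then every vertex $y$ with $\dist(y,Z)>r$ lies in a wide component of $X\setminus N_\sigma(Z)$.
\end{lemma}

\begin{proof}
Let $S$ be the set of vertices in $N_\sigma(Z)$. A geodesic has at most $2t+1$ vertices in a ball of radius $t$. Hence, if $b$ bounds the number of vertices in a $\sigma$-ball and $M=kb(2\sigma+5)$, then
\[
|S\cap B(y,n+1)|\leq kb\,(2n+2\sigma+3)\leq Mn\qquad(n\geq1).
\]
Put $r=\sigma+1+M/\eps^3$, and suppose that $\dist(y,Z)>r$. Then $S\cap B(y,n+1)$ is empty unless $n>M/\eps^3$, so in every case
\[
|S\cap B(y,n+1)|\leq\eps^3n^2\qquad(n\geq1).
\]

Let $U$ be the component containing $y$, and let $A_n=U\cap B(y,n)$. Each vertex of $\partial A_n$ lies in $A_{n+1}\setminus A_n$ or in $S\cap B(y,n+1)$. By \eqref{eq:iso},
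\[
|A_{n+1}|\geq|A_n|+8\eps|A_n|^{2/3}-\eps^3n^2 .
\]
We have $|A_1|\geq1\geq\eps^3$, and if $|A_n|\geq\eps^3n^3$ then
\[
|A_{n+1}|\geq\eps^3(n^3+7n^2)\geq\eps^3(n+1)^3 .
\]
Thus $|A_n|\geq\eps^3n^3$ for all $n\geq1$, and $U$ is wide by (F4).
\end{proof}

\section{Slim triangles}\label{sec:triangles}

We now come to the main step. If the two sides of a line are joined across it, then rerouting the line along a fat triangle puts them in the same wide component. The other wide component of the rerouted line is then one too many.

\begin{proposition}\label{prop:hyperbolic}
$X$ is hyperbolic.
\end{proposition}

\begin{proof}
Suppose not. Then for each $n$ there is a geodesic triangle $T_n$, with corners at vertices, which has a side $\gamma_n$ containing a vertex at distance more than $n$ from the other two sides. After translating and passing to a subsequence, this vertex is a fixed vertex $o$. Parametrise $\gamma_n$ so that $\gamma_n(0)=o$. Its domain contains $[-n,n]$, so along a further subsequence the $\gamma_n$ converge pointwise to a line $L$.

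Let $r$ be given by the escape lemma for $k=4$. By \UBQ{} and (F3), we can choose vertices $y_1,y_2$ in distinct wide components of $X\setminus N_\sigma(L)$, each at distance more than $r$ from $L$. Fix an integer
\[
m>r+\max\{\dist(o,y_1),\dist(o,y_2)\},
\]
and then fix $n\geq m$ such that $\gamma_n$ agrees with $L$ on $[-m,m]$. Let $\rho$ be the path obtained from $L$ by replacing $L|_{[-m,m]}$ with the other way around $T_n$, and put
\[
Z=L\cup\rho=L\cup T_n .
\]
By (F2), property \UBQ{} applies to both $\rho$ and $Z$. Moreover, $Z$ is a union of four geodesics, $Z\subset N_m(\rho)$, and $\dist(o,\rho)\geq m$.

Geodesics from $o$ to $y_1$ and $y_2$ stay at distance more than $r$ from $\rho$. So $y_1$ and $y_2$ lie in a single component of $X\setminus N_\sigma(\rho)$. By \UBQ{}, some other component is wide, and by (F3) it contains a vertex $y_3$ with $\dist(y_3,\rho)>r+m$.

All three vertices $y_i$ are at distance more than $r$ from $Z$, so by the escape lemma they lie in wide components of $X\setminus N_\sigma(Z)$. These components are distinct, because $N_\sigma(L)$ separates $y_1$ from $y_2$, and $N_\sigma(\rho)$ separates $y_3$ from both. This contradicts \UBQ{} for $Z$.
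\end{proof}

\section{The circle at infinity}\label{sec:circle}

It remains to describe the Gromov boundary $\bd X$. We use the basic theory of proper hyperbolic spaces as found in \cite[Ch.~III.H]{BH} and \cite[Ch.~7]{GH}. Fix a base vertex $o$, and choose $\delta>0$ such that all geodesic triangles, including those with ideal corners, are $\delta$-slim. Give $\bd X$ a visual metric $\dist_\infty$. Thus $\dist_\infty(\xi,\eta)$ is comparable to $a^{-(\xi|\eta)_o}$, where $a>1$ is a constant and $(\cdot|\cdot)_o$ is the Gromov product.

\begin{lemma}\label{lem:one-ended}
$X$ is one-ended, and hence $\bd X$ is connected.
\end{lemma}

\begin{proof}
An infinite, connected, locally finite, quasi-transitive graph has one end, has infinitely many ends, or is quasi-isometric to $\R$; see \cite{Abels,KM}. The last option is excluded because $X$ has wide subsets.

Suppose that there are infinitely many ends. Take a line $L$ and a ball $F$ of integer radius about a vertex of $L$, so large that $X\setminus F$ has at least five unbounded components. Three of these contain only finitely many vertices of $L$, and so contain vertices arbitrarily far from $Z=L\cup F$. Since $Z$ is a finite union of geodesics, the escape lemma gives three wide components of $X\setminus N_\sigma(Z)$. By (F2), this contradicts \UBQ{}.
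\end{proof}

Next we check that the two sides of a line can be seen at infinity.

\begin{lemma}\label{lem:sides}
Let $L$ be a line with endpoints $p,q\in\bd X$, and let $U_1,U_2$ be the wide components of $X\setminus N_\sigma(L)$. Let $O_i$ be the set of points of $\bd X\setminus\{p,q\}$ in the closure of $U_i$. Then $O_1$ and $O_2$ partition $\bd X\setminus\{p,q\}$ into two non-empty, relatively closed sets. Every geodesic ray ending in $O_i$ eventually stays in $U_i$.
\end{lemma}

\begin{proof}
The $O_i$ are relatively closed by definition. Let $(x_n)$ and $(x_n')$ be sequences of vertices converging to a point $\xi\in\bd X\setminus\{p,q\}$. Every sequence $z_n\in[x_n,x_n']$ also converges to $\xi$, whereas a bounded neighbourhood of $L$ accumulates in $\bd X$ only at $p$ and $q$. Hence $\dist([x_n,x'_n],L)\to\infty$. By the escape lemma, for each large $n$ the vertices $x_n$ and $x_n'$ lie together in $U_1$ or together in $U_2$. It follows that $\xi$ belongs to exactly one $O_i$. Letting $(x_n')$ run along a ray gives the last assertion.

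To see that $O_i$ is non-empty, use (F3) and (F1) to find a line $L'$ through a vertex $y\in U_i$ with $\dist(y,L)>\sigma+4\delta$. Geodesic quadrilaterals are $2\delta$-slim, so the two halves of $L'$ issuing from $y$ cannot both meet $N_{\sigma+2\delta}(L)$. A half which misses this set lies in $U_i$. Its endpoint is neither $p$ nor $q$, since asymptotic rays come within $2\delta$ of one another. This endpoint is therefore in $O_i$.
\end{proof}

A metric circle has \emph{bounded turning} if any two distinct points are joined by an arc whose diameter is at most a fixed multiple of their distance.

\begin{proposition}\label{prop:circle}
$(\bd X,\dist_\infty)$ is a circle of bounded turning.
\end{proposition}

\begin{proof}
Any two distinct points $p,q\in\bd X$ are the endpoints of a line $L$. By Lemmata~\ref{lem:one-ended} and \ref{lem:sides}, $\bd X$ is thus a compact connected metric space, with more than one point, which is disconnected by the removal of any two points. Every such space is homeomorphic to a circle \cite[Thm.~IV.12.1]{Newman}. The sets $O_1,O_2$ of Lemma~\ref{lem:sides} must then be the two open arcs between $p$ and $q$.

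Take any $\xi_1\in O_1$ and $\xi_2\in O_2$. The union of two rays $[o,\xi_1)$ and $[o,\xi_2)$ is connected and meets both $U_1$ and $U_2$, so it contains a point $z\in N_\sigma(L)$. Say $z\in[o,\xi_j)$. By slimness, $z$ is within $\sigma+\delta$ of $[o,p)$ or $[o,q)$, say of $[o,p)$. Then
\[
(\xi_j|p)_o\geq\dist(o,z)-O(1)\geq\dist(o,L)-O(1)\geq(p|q)_o-O(1),
\]
with errors depending only on $\sigma$ and $\delta$. Hence $\dist_\infty(\xi_j,p)\leq C\dist_\infty(p,q)$ for a uniform constant $C$.

So $O_1$ and $O_2$ cannot both contain a point further than $C\dist_\infty(p,q)$ from $\{p,q\}$. One of the two arcs therefore has diameter at most $(2C+1)\dist_\infty(p,q)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:final}

We need three classical results, none of which involves a group action. A proper hyperbolic geodesic space is \emph{visual} if every point is within a uniformly bounded distance of a geodesic ray from a fixed basepoint. Boundaries carry visual metrics.

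\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}
\item The boundary of a hyperbolic graph of bounded degree is doubling \textup{\cite[Thm.~9.2]{BS}}.
\item A doubling metric circle of bounded turning is quasisymmetrically homeomorphic to the round circle \textup{\cite[Thm.~4.9]{TV}}.
\item Two visual, proper, hyperbolic geodesic spaces are quasi-isometric if their boundaries are connected, have more than one point, and are quasisymmetrically homeomorphic \textup{\cite[Thms.~7.4, 8.2]{BS}; see also \cite[\S7.2]{BuS}}.
\end{enumerate}
\end{theorem}

Part (3) is stated in \cite{BS} for power quasisymmetries. Every quasisymmetry of a connected space is of this kind \cite[\S3]{TV}.

\begin{theoremA}[MacManus]
An infinite, connected, locally finite, quasi-transitive graph satisfying \UBQ{} is quasi-isometric to the Euclidean plane $\R^2$ or to the hyperbolic plane $\HH^2$.
\end{theoremA}

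\begin{proof}
Let $X$ be such a graph. It has wide subsets, by (F1) and \UBQ{}, so it is not quasi-isometric to $\R$. Suppose that it is not quasi-isometric to $\R^2$ either. By Proposition~\ref{prop:dichotomy}, we are then in the setting of Convention~\ref{conv}. Propositions~\ref{prop:hyperbolic} and \ref{prop:circle} show that $X$ is hyperbolic and that $\bd X$ is a circle of bounded turning.

By Theorem~\ref{thm:classical}(1) and (2), $\bd X$ is quasisymmetrically homeomorphic to the round circle, which is $\bd\HH^2$. Finally, $X$ is visual, since every vertex is close to a line by (F1), and every line lies within $\delta$ of the two rays from $o$ to its endpoints. Theorem~\ref{thm:classical}(3) shows that $X$ is quasi-isometric to $\HH^2$.
\end{proof}

\section{Closing remarks}

As observed in \cite{Mac}, Theorem~A implies that a finitely generated group with \UBQ{} is a virtual surface group. That deduction rests on the quasi-isometric rigidity of Fuchsian groups, and so it does still need the convergence group theorem.

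We applied \UBQ{} only to lines with a finite subpath replaced. Each such path is a $(1,c)$-quasi-geodesic for some $c$, so Theorem~A remains true if the hypothesis is imposed only on quasi-geodesics with multiplicative constant $1$. However, $c$ grows with the triangle in Proposition~\ref{prop:hyperbolic}. Our argument therefore does not settle the following question from \cite[\S9]{Mac}.

\begin{question}[MacManus]
Does Theorem~A survive if the separation property is assumed only for lines, or only for $(\lambda,c)$-quasi-geodesics with $\lambda$ and $c$ universal constants?
\end{question}

\end{document}
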